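# Taub–NUT and Appleton's solitons as long-time limits of Ricci flow on ℝ⁴

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ricci flow on $\mathbb R^4$ starting from warped Berger metrics $ds^2+b^2(\sigma_1^2+\sigma_2^2)+c^2\sigma_3^2$ with monotone coefficients and bounded Hopf fibre. We show that the number $\ell=\lim_{s\to\infty}bb_s$ decides the long-time behaviour. If $\ell=\infty$, the flow converges to Taub–NUT, with no assumption on the growth rate or on curvature decay. If $0<\ell<\infty$, it converges to a uniquely determined steady soliton. If $\ell=0$, the curvature is unbounded. The first case is a sharp form of a theorem of Di Giovanni. The second settles the borderline case excluded from that theorem.

## 1. Introduction

Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left-invariant orthonormal coframe of the unit sphere $S^3$. We consider smooth metrics on $\mathbb R^4$ of the form
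$$g=ds^2+b(s)^2(\sigma_1^2+\sigma_2^2)+c(s)^2\sigma_3^2,$$
where $s$ is the distance from the origin $o$. Call $g$ **admissible** if it is complete, has bounded curvature, and satisfies
$$c\le b,\qquad b_s\ge0,\qquad c_s\ge0 .$$
Put $L=\lim_{s\to\infty}c$. All flows are complete, with bounded curvature on compact time intervals. *Convergence* means smooth pointed Cheeger–Gromov convergence at $o$ as $t\to\infty$, without rescaling and without passing to subsequences.

### Previous results

Di Giovanni [DG, Theorem 3] proved the following. Suppose that $g_0$ is admissible, that $L<\infty$, and that for some $\gamma\in[0,1)$
$$0<\liminf_{s\to\infty}b^\gamma b_s\le\limsup_{s\to\infty}b^\gamma b_s<\infty,\qquad \sup b^2|\mathrm{Rm}|<\infty. \tag{1.1}$$
Then the flow from $g_0$ converges to the Taub–NUT metric with the same $L$. He also observed that this fails for $\gamma=1$, because Appleton [A1] constructed steady solitons on $\mathbb R^4$ with $L<\infty$ and $b\asymp\sqrt s$.

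To my knowledge this is still the strongest theorem on convergence to Taub–NUT, and no convergence theorem is known for $\gamma=1$. Later work goes in other directions. Hughes [Hu] applies [DG] to a flow with surgery. Kim–Ozuch [KO] and Ozuch [O] study instability and linear stability of ALF metrics. The uniqueness and stability results of Law [La] and Deng–Wang [DW] concern Appleton's noncollapsed solitons on line bundles. See [DW] also for an account of the classification of $U(2)$-invariant steady solitons by Ribeiro and Tran.

### New results

For $L,\ell\in(0,\infty)$ there is exactly one admissible steady gradient soliton with $c\to L$ and $R(o)=16/\ell^2$. It satisfies $bb_s\to\ell$. These are Appleton's solitons on $\mathbb R^4$, and we prove this parametrization in §§5–6. Denote this soliton by $g_{L,\ell}$. Let $g_{L,\infty}$ be the Taub–NUT metric with $c\to L$.

**Theorem A.** *Let $g_0$ be admissible with $L<\infty$, and suppose that $\ell=\lim_{s\to\infty}bb_s\in[0,\infty]$ exists. Let $g(t)$, $0\le t<T$, be the maximal Ricci flow from $g_0$.*

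1. *If $\ell=\infty$, then $T=\infty$ and $g(t)$ converges to the Taub–NUT metric $g_{L,\infty}$.*
2. *If $0<\ell<\infty$, then $T=\infty$ and $g(t)$ converges to the soliton $g_{L,\ell}$.*
3. *If $\ell=0$, then $|\mathrm{Rm}|$ is unbounded on $\mathbb R^4\times[0,T)$.*

Condition (1.1) implies $\ell=\infty$, so part 1 contains [DG, Theorem 3]. It removes the curvature decay, the upper growth bound and the power-law lower bound. For example, it applies when $b$ equals $\sqrt{s\log\log s}$, $s^2$ or $e^s$ near infinity.

The next theorem is a converse that does not require $\ell$ to exist.

**Theorem B.** *Suppose that the flow from an admissible metric $g_0$ is immortal. If its curvature is uniformly bounded, then $\liminf_{s\to\infty}b^2/s>0$ for $g_0$. If it converges to a Ricci-flat metric, then $b^2/s\to\infty$ for $g_0$.*

Thus, for admissible data with $L<\infty$, the condition $(b^2)_s\to\infty$ is sufficient for convergence to Taub–NUT, and $b^2/s\to\infty$ is necessary. In Theorem A the limit is Taub–NUT if and only if $\ell=\infty$.

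Theorem A rests on a rigidity theorem.

**Theorem C.** *Let $g(t)$, $t\le0$, be an ancient admissible flow with uniformly bounded curvature. Suppose that $c\to L\in(0,\infty)$ and $bb_s\to\ell\in(0,\infty]$ as $s\to\infty$, uniformly in $t$. Then every $g(t)$ is isometric to $g_{L,\ell}$.*

We do not treat $L=\infty$, and we do not identify the blow-up model when $\ell=0$.

**Sources of ideas.** Applying the maximum principle to first-order hyperkähler quantities is due to Appleton [A2] and Di Giovanni. The quantity $N$ and the inequalities $2p+k\le4$ and $k\le2u$ below come from [DG]. The energy in §7 is a renormalization of Perelman's $\mathcal F$-functional [P], in the spirit of [Ha, DS, KO]. Equation (6.5) has a known analogue in two-field cosmology [GWBM].

## 2. Preliminaries

We use short-time existence, the curvature blow-up criterion and the derivative estimates of Shi [S], and uniqueness [CZ]. We also use [DG, §2.7]: *the flow from an admissible metric stays admissible, and $b_s,c_s>0$ at all later times.*

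Put
$$u=\frac cb,\qquad p=b_s,\qquad k=\frac{bc_s}{c},\qquad \psi=bb_s,\qquad H=\frac{2p+k}{b}.$$
At $o$ we have $u=p=k=1$. In the natural orthonormal frame, the curvature components are constant multiples of
$$\frac{b_{ss}}b,\quad \frac{c_{ss}}c,\quad \frac{4-3u^2-p^2}{b^2},\quad \frac{u^2-pk}{b^2},\quad \frac{u(k-p)}{b^2}. \tag{2.1}$$

Let $x=(\sqrt2\log b,\log c)\in\mathbb R^2$, and regard $U=(4-u^2)/b^2$ as a function of $x$. The flow equations and the scalar curvature [DG, §2] are
$$x_t=x_{ss}+Hx_s+\nabla U,\qquad \partial_t(ds)=(H_s+|x_s|^2)\,ds,\qquad R=2U-2H_s-H^2-|x_s|^2. \tag{2.2}$$
The last formula can be written as
$$b\,\partial_s(2p+k)=4-u^2-p^2-pk-k^2-\tfrac12b^2R. \tag{2.3}$$

On radial functions set $\Box=\partial_t-\partial_s^2-H\partial_s$ and $\mathcal D=\Box+\frac{2p}b\partial_s$. From (2.2),
$$\begin{gathered}b^2\Box\log b=2u^2-4,\qquad b^2\Box\log c=-2u^2,\qquad \mathcal Db^2=4u^2-8,\\ \Box b^{-\nu}=b^{-\nu-2}\big(\nu(4-2u^2)-\nu^2p^2\big).\end{gathered} \tag{2.4}$$
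Differentiating, with $[\partial_t,\partial_s]=-(H_s+|x_s|^2)\partial_s$, gives
$$\begin{aligned}b^2\mathcal Du&=u(4-4u^2-k^2+4pk-3p^2),\\ b^2\mathcal Dp&=p(4-p^2-k^2-6u^2)+4u^2k,\\ b^2\mathcal Dk&=-k(4+p^2+k^2+2u^2)+8u^2p.\end{aligned} \tag{2.5}$$
With $N=u(2p+k)$, the product rule then yields
$$\Big(\Box+\frac{4p}b\partial_s\Big)\psi=\frac{\psi}{b^2}(2p^2-k^2-4u^2)+\frac{4u^2k}b, \tag{2.6}$$
$$b^2\Big(\Box+\frac{2k}b\partial_s\Big)N=2N(u^2-p^2)+16up(1-u^2). \tag{2.7}$$

For a flow starting at $t=0$, choose $t_0>0$ with $R\ge-2/t_0$ initially, and put $\tau=t+t_0$.

**Lemma 2.1.** *An admissible flow satisfies $(2p+k)^2\le16+4b^2/\tau$. An ancient admissible flow satisfies $R\ge0$ and $2p+k\le4$.*

*Proof.* Since $\Box R\ge R^2/2$, we have $R\ge-2/\tau$. By (2.3), $h=2p+k$ satisfies $bh_s\le4-h^2/4+b^2/\tau$. So $h$ decreases in $s$ wherever the claimed bound fails. Since $h(o)=3$ and $b$ is nondecreasing, the bound holds. For ancient flows, let the initial time tend to $-\infty$. ∎

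**Lemma 2.2.** *Consider an admissible flow on a compact interval $[0,T']$, with $b\to\infty$ at spatial infinity, and let $b_0>0$. Let $f$ be the maximum of finitely many smooth radial functions $f_i$ on $\{b\ge b_0\}$. Suppose that $f\le Cb$, that $f\le0$ at $t=0$ and on $\{b=b_0\}$, and that $\Box f_i\le C(|\partial_sf_i|+f_i)$ wherever $f_i=f>0$. Then $f\le0$.*

*Proof.* By Lemma 2.1, $p/b$ and $k/b$ are bounded on $\{b\ge b_0\}$. Hence $W=e^{Kt}b^2$ satisfies $\Box W>C(|W_s|+W)$ for large $K$. For $\varepsilon>0$, the function $f-\varepsilon W$ is negative initially, on the boundary and near infinity. It cannot have a first zero. Let $\varepsilon\to0$. ∎

Drift terms that are multiples of $p/b$ or $k/b$ are therefore allowed in Lemma 2.2.

**Compactness.** Consider admissible flows $g_j(t)$ with a common curvature bound, on intervals exhausting $(-\infty,0]$ or $\mathbb R$. Write them in the global normal coordinates of $g_j(0)$ at $o$. The curvature bound and monotonicity give $b\ge c\ge C^{-1}\min(s,1)$ at $t=0$. Shi's estimates and the Jacobi equation give local bounds on all derivatives of the metrics. So a subsequence converges in $C^\infty_{\rm loc}$ to an admissible flow on $\mathbb R^4$, and $b,c$ converge with it.

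**Lemma 2.3.** *Suppose that an admissible flow has $c\le L$. Let $\alpha>0$ and $A\ge4\alpha^2L^2$, and put*
$$f=\alpha-\frac Ab-\frac{\psi}{c^2},\qquad \mathcal P=\Box+\frac{4(p-k)}b\partial_s .$$
*Then $\mathcal Pf\le-A/b^3$ on $\{f>0\}$.*

*Proof.* Let $\Theta=\psi/c^2$. By (2.4) and (2.6),
$$\mathcal P\Theta=\frac{\Theta}{b^2}(2p^2-8pk+3k^2)+\frac{4k}{b^3}\ge-\frac{4p^2\Theta}{b^2},\qquad \mathcal P\frac1b\ge\frac{2-5p^2}{b^3}.$$
On $\{f>0\}$ we have $\Theta<\alpha$, $b>A/\alpha$ and $bp\le\alpha L^2$. Hence $p\le1/4$ and $4p^2b\Theta\le\alpha^2L^2\le A/4$. Therefore $b^3\mathcal Pf\le-A(2-\frac5{16}-\frac14)\le-A$. ∎

## 3. A Liouville theorem

**Proposition 3.1.** *Let $g(t)$, $t\le0$, be an ancient admissible flow.*

(a) *If $b\to\infty$ at spatial infinity, then $k\le2u$.*

(b) *If $\inf_{\mathbb R^4\times(-\infty,0]}(p+k)>0$, then the flow is static, and is flat or Taub–NUT.*

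*Proof.* The hypothesis of (b) implies that of (a), because $(\log bc)_s=(p+k)/b$ and $c\le b$. Let $\mathcal K$ be the closure of the range of $(u,p,k)$. It is compact by Lemma 2.1. We use the following principle.

$(*)$ *Suppose that $\Phi,Q$ are polynomials in $(u,p,k)$ with $b^2\mathcal D\Phi=Q$, and that $\max_{\mathcal K}\Phi>\Phi(1,1,1)$. Then $Q\ge0$ at some maximum point of $\Phi$ in $\mathcal K$.*

To see this, note that $\chi=\log(1+b^2-t)$ is proper on space-time and that $b^2\mathcal D\chi\ge-9$ by (2.4). For small $\varepsilon$, the function $\Phi-\varepsilon\chi$ attains its maximum away from $o$, and $Q\ge-9\varepsilon$ there. Letting $\varepsilon\to0$ along a subsequence proves $(*)$.

(a) Take $\Phi=k-2u$. By (2.5),
$$Q|_{k=2u}=4u\big((p-u)^2-4\big)\le0,\qquad \partial_kQ=-4-p^2-8up-(3k^2-4uk+2u^2)<0 .$$
So $Q<0$ wherever $\Phi>0$, and $(*)$ gives $\Phi\le0$.

(b) Put $z=p+u$ and $j=k-u$. By (2.5),
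$$b^2\mathcal Dz=z\big(4-z^2-j(j-2u)\big),\qquad b^2\mathcal Dj=2u(z^2-4)-j(4+z^2+2uz+2uj+j^2).$$
Suppose that $\mu=\max_{\mathcal K}\max(2-z,-j)$ is positive. By $(*)$, one of the following two cases occurs at a point of $\mathcal K$.

*Case 1: $j=-\mu$, $z\ge2-\mu$ and $b^2\mathcal Dj\le0$.* Here $\mu\le u\le1$. The expression for $b^2\mathcal Dj$ is strictly increasing in $z\geq0$. At $z=2-\mu$ it equals
$$\mu\big(2(1-\mu)(2-\mu)+(1-u)(4+2\mu)\big)\ge0 .$$
Hence $\mu=u=z=1$, so $p=k=0$. This is excluded.

*Case 2: $z=2-\mu$, $j\ge-\mu$ and $b^2\mathcal Dz\le0$.* Here
$$b^2\mathcal Dz=z\big(2\mu p+(\mu+j)(\mu+2u-j)\big).$$
By (a), $j\le u$ and $2z\ge p+k>0$. Hence $p=0$ and $j=-\mu$. Then $u=2-\mu\le1$ and $k=2-2\mu\ge0$, so again $p=k=0$.

Thus $p\ge2-u$ and $k\ge u$ everywhere. The function $E=2(z-2)+j$ is nonnegative and vanishes at $o$. By (2.3) and $R\ge0$,
$$bE_s\le4-u^2-p^2-pk-k^2+u(k-p).$$
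The right side vanishes at $(p,k)=(2-u,u)$, and is nonincreasing in $p$ and $k$ on $\{p\ge2-u,\ k\ge u\}$. So $E\equiv0$, which means
$$b_s=2-u,\qquad c_s=u^2 .$$
These are the Taub–NUT equations [DG, §2.4]. Along them $(1-u)/c^2$ is constant. The metric is flat if this constant is $0$, and is $g_{L,\infty}$ if it is $L^{-2}$. Both are Ricci-flat, so the flow is static. ∎

**Proof of Theorem C for $\ell=\infty$.** Since $b\le2s$, we have $\psi\to\infty$ as $b\to\infty$, uniformly in $t$. Take $f$ from Lemma 2.3 with $A=4\alpha^2L^2$. Then $\{f>0\}\subset\{A/\alpha<b\le B\}$ for some $B$. So $\max f(\cdot,t)$ decreases at rate at least $A/B^3$ while it is positive. As $f\le\alpha$ and the flow is ancient, $f\le0$.

This holds for every $\alpha>0$. At a given point, choose $\alpha=b/(8L^2)$ to obtain
$$p\ge\frac{c^2}{16L^2}.$$
The curvature bound gives $s_0>0$ with $b_s,c_s\ge\frac12$ on $\{s\le s_0\}$ for all $t$. Hence $\inf p>0$. Proposition 3.1(b) and $c\to L$ give $g(t)=g_{L,\infty}$. ∎

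## 4. Estimates that are uniform in time

**Proposition 4.1.** *Let $g_0$ be admissible with $L<\infty$. Let $\ell_-$ and $\ell_+$ be the lower and upper limits of its $\psi$ at infinity, and assume $\ell_->0$. Then the flow is immortal with uniformly bounded curvature. Moreover, as $s\to\infty$, uniformly in $t\ge0$,*
$$b\to\infty,\qquad c\to L,\qquad \ell_-\le\liminf\psi\le\limsup\psi\le\ell_+ .$$

*Proof.* On compact subintervals of $[0,T)$ the metrics are uniformly equivalent. So $b\to\infty$ at spatial infinity, and Lemma 2.2 applies there.

**Step 1: the fibre.** Since $\Box c\le0$, we have $c\le L$. Let
$$\omega=\min\big(b^{-1/8},\ \tau^{1/16}b^{-1/4}\big).$$
The first entry is the minimum when $b^2\le\tau$. By (2.4) and $p^2\le4+b^2/\tau$, each entry satisfies $\Box\omega\ge\omega/(8b^2)$ where it is the minimum. Also $u^2\le C\omega$, since $u\le\min(1,L/b)$ and $\tau\ge t_0$.

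Given $\varepsilon>0$, put $f=\log(L/c)-\varepsilon-A\omega$. For large $A$, this is nonpositive at $t=0$, and $\Box f\le(2u^2-A\omega/8)/b^2\le0$ on each branch. On compact time intervals it is bounded above and negative near $o$. Lemma 2.2 gives
$$c\ge L\exp(-\varepsilon-A_\varepsilon b^{-1/8}).$$
So $c\to L$ as $b\to\infty$, uniformly in $t$. Moreover $\Box\log u\ge0$ and $u(o)=1$. The minimum principle on $\{b\le B\}$ therefore gives, for each $B$,
$$u\ge u_B>0\quad\text{on }\{b\le B\},\text{ for all }t. \tag{4.1}$$

**Step 2: lower bound for $\psi$.** Let $0<\alpha<\ell_-/L^2$. For large $A$, the function $f$ of Lemma 2.3 is nonpositive initially. It is always nonpositive on $\{b\le A/\alpha\}$. So Lemma 2.2 gives $\psi\ge c^2(\alpha-A/b)$. By Step 1, $\liminf_{b\to\infty}\psi\ge\ell_-$ uniformly in $t$.

**Step 3: upper bound for $\psi$.** Assume $\ell_+<\infty$, and fix $\ell'>\ell_+$. By (2.5), $\mathcal Dp\le0$ where $p\ge2$. So Lemma 2.2 gives $p\le P:=\max(2,\sup p(\cdot,0))<\infty$.

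Let $\delta=1/(64P^2)$. For $\eta\ge2$ define
$$\varrho=\sqrt{(\eta-3)^2+\delta^2},\qquad \Psi(\eta)=P(\varrho-\eta+3),\qquad \Gamma=-\eta\Psi'=\frac{\eta\Psi}{\varrho}.$$
We have $\Psi''=P\delta^2/\varrho^3$, $\ \varrho\le\eta\le4\varrho/\delta$, and $P\delta^2/(2\eta)\le\Psi\le2P\varrho$. It follows that
$$\Psi\le\Gamma,\qquad 8\eta^2\Psi^2\Psi''\le64P^2\delta\,\Gamma=\Gamma,\qquad \eta^{-1}+\eta^2\Psi''\le C\Gamma. \tag{4.2}$$

For $A\ge1$ put $\eta=b^2/A^2$, $\ \bar p=\ell'/b+\Psi(\eta)$ and $f=p-\bar p$, on the region $\{\eta\ge2\}$. By (2.4) and (2.5),
$$b^2\mathcal Df=p(4-p^2-k^2-6u^2)+4u^2k-(4-2u^2)\Big(\frac{\ell'}b+2\Gamma\Big)+p^2\Big(\frac{3\ell'}b+4\eta^2\Psi''\Big).$$
On $\{f>0\}$ we have $p>\ell'/b$, so $-pk^2+4u^2k\le4u^4/p\le Cb^{-3}$. Discard $-p^3-6pu^2$, and replace $p$ by $\bar p$ in the remaining terms at the cost of $Cf$. Now use (4.2), together with $\bar p^2\le2\Psi^2+2\ell'^2/b^2$, $\ u\le L/b$ and $b^{-3}\le C\Gamma/b$. This gives
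$$b^2\mathcal Df\le Cf+4\Psi-8\Gamma+8\eta^2\Psi^2\Psi''+C\Gamma/b\le Cf-(3-C/b)\Gamma,$$
with $C$ independent of $A$.

For large $A$ we therefore have $b^2\mathcal Df\le Cf$ on $\{f>0\}$, and $f\le0$ initially. Also $f\le0$ at $\eta=2$, because $\Psi(2)\ge2P$. Lemma 2.2 gives $\psi\le\ell'+b\Psi(b^2/A^2)$. The last term tends to $0$ as $b\to\infty$.

**Step 4: the core.** Fix $t_*\in(0,T)$ and any large $B$. The function $N$ equals $3$ at $o$ and is positive at time $t_*$. By Steps 1 and 2 it has a time-independent positive lower bound on $\{b=B\}$. If $N<2u_B^2$ at a point of $\{b\le B\}$, then $p<u$ there, so the right side of (2.7) is nonnegative. The minimum principle gives
$$N\ge\varepsilon_B>0\quad\text{on }\{b\le B,\ t\ge t_*\}. \tag{4.3}$$
Since $\partial_s(b^2c)^{1/3}=\frac13u^{1/3}(2p+k)\ge N/3$, we obtain
$$s\le3b/\varepsilon_B\quad\text{on the same set.} \tag{4.4}$$
Hence $b\to\infty$ as $s\to\infty$, uniformly in $t$. This proves all the asymptotic claims on $[0,T)$.

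**Step 5: curvature.** Suppose that the curvature is unbounded on $[0,T)$. Choose $(P_i,t_i)$ with
$$K_i=|\mathrm{Rm}|(P_i,t_i)\ge\tfrac12\sup_{t\le t_i}|\mathrm{Rm}|,\qquad K_i\to\infty.$$
Let $g_i(t)=K_ig(t_i+t/K_i)$, with coefficients $b_i,c_i$. After passing to a subsequence, there are two cases.

Suppose that $b_i(P_i,0)\to\infty$. By Lemma 2.1, the functions $1/b_i$, $p/b_i$ and $k/b_i$ tend to $0$ uniformly on the outward radial unit segment from $P_i$. So the last three expressions in (2.1) tend to $0$. The first two equal $(p/b_i)_s+(p/b_i)^2$ and $(k/b_i)_s+(k/b_i)^2$, so their integrals over every subsegment tend to $0$. They are uniformly Lipschitz by Shi's estimates, so they tend to $0$ too. This contradicts $|\mathrm{Rm}_{g_i}|(P_i,0)=1$.

Suppose instead that $b_i(P_i,0)$ is bounded. By (4.4), $P_i$ stays at bounded $g_i(0)$-distance from $o$. So the $g_i$ subconverge to a nonflat ancient admissible flow. By (4.1) and (4.3), this limit has $\inf u>0$ and $\inf(p+k)>0$. This contradicts Proposition 3.1(b), since $\inf u=0$ on Taub–NUT.

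The curvature is therefore bounded, and $T=\infty$. ∎

**Parts 1 and 2 of Theorem A follow from Theorem C.** Let $t_i\to\infty$. By Proposition 4.1, a subsequence of $g(t_i+t)$ converges to a flow satisfying the hypotheses of Theorem C. So every subsequential limit of $g(t)$, based at $o$, is $g_{L,\ell}$. ∎

Part 1 is now proved. Sections 5–7 prove Theorem C for $\ell<\infty$. In these sections $\lambda=4/\ell$ is fixed.

## 5. The solitons

Let $F$ be radial, and put $X=F_s$ and $\xi=X+H$. By (2.2), the equation $\mathrm{Ric}=\nabla^2F$ reads
$$x_{ss}+\xi x_s+\nabla U=0,\qquad \xi_s=-|x_s|^2 .$$
The first equation gives $H_s+\xi H=2U$. Hence the conserved quantity $R+X^2=R(o)$ equals $X_s+\xi X=\xi^2-|x_s|^2-2U$. A soliton potential can always be made radial by averaging. So admissible steady gradient solitons with $R(o)=\lambda^2$ are exactly the admissible solutions of
$$x_{ss}+\xi x_s+\nabla U=0,\qquad \xi=\sqrt{\lambda^2+2U+|x_s|^2}. \tag{5.1}$$
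Note that (5.1) implies $\xi_s=-|x_s|^2$ and $X_s+\xi X=\lambda^2$.

Write ${}'=b\,\partial_s$, $\ B=b^2$ and $\Xi=b\xi=(\lambda^2B+8-2u^2+2p^2+k^2)^{1/2}$. Then (5.1) becomes
$$B'=2pB,\quad u'=u(k-p),\quad p'=4-2u^2-(\Xi-p)p,\quad k'=2u^2-(\Xi-p)k. \tag{5.2}$$
The origin corresponds to the equilibrium $(B,u,p,k)=(0,1,1,1)$. In the variables $B,\ 1-u,\ p-k,\ p+k-2$, the linearization is block triangular with eigenvalues $2,2,-4,-2$.

The unstable manifold is a smooth graph over $(B,1-u)$, and the linear part of (5.2) on it is $2\,\mathrm{Id}$. Consequently $K=(1-u)/B$ satisfies an equation $dK/dB=G(B,K)$ with $G$ smooth up to $B=0$. For each $\kappa\in\mathbb R$ there is thus exactly one trajectory with $K(0)=\kappa$, and along it $u,p,k$ are smooth in $(b^2,\kappa)$. It defines a metric $g_\kappa$ that is smooth at $o$. Every solution of (5.1) that is smooth at $o$ arises in this way. For $\kappa=0$ we have $u\equiv1$ and $p\equiv k$.

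Put $q=p+k$, $\ \zeta=k/q$ and $\sigma=k/p$.

**Lemma 5.1.** *For $\kappa>0$, the metric $g_\kappa$ is admissible, and $c\to L(\kappa)<\infty$, $\ \xi\to\lambda$, $\ \psi\to4/\lambda$ at infinity. For $s>0$,*
$$0<k<p,\qquad q\le2,\qquad u^2\le2\zeta\le u,\qquad \sigma\le u,\qquad \Xi q\ge4. \tag{5.3}$$
*The function $L:(0,\infty)\to(0,\infty)$ is onto.*

*Proof.* The inequalities $0<k<p$ and $u<1$ hold for small $s>0$. They persist, because $u$ decreases while they hold, $k'=2u^2$ at $k=0$, and $(p-k)'=4(1-u^2)$ at $p=k$.

We use repeatedly that a function which vanishes at $s=0$, and is increasing wherever it is negative, is nonnegative. First, $X_s=\lambda^2-\xi X$ gives $X\ge0$. Then $q'=4-q^2-bXq$ gives $q\le2$. So the solution exists for all $s$.

If $b$ were bounded, then $p'\ge2-Cp$ would keep $p$ away from $0$, which is absurd. Hence $b\to\infty$ and $\xi\to\lambda$. The curvature is bounded by (2.1) and (5.1). These arguments also apply to $\kappa=0$.

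From $q\zeta'=2u^2-4\zeta$ and $u'=-uq(1-2\zeta)$ we get
$$\begin{aligned}(2\zeta-u^2)'&=-\tfrac4q(2\zeta-u^2)+2u^2(p-k),\\ (u-2\zeta)'&=-\big(uq+\tfrac4q\big)(u-2\zeta)+u(1-u)\big(\tfrac4q-q\big).\end{aligned}$$
So $u^2\le2\zeta\le u$, and hence $\sigma=\zeta/(1-\zeta)\le u$.

The function $\Sigma=q/b$ satisfies $\Sigma_s+\xi\Sigma=4/b^2$. Differentiating, and using $2p^2+k^2\le2pq$, gives
$$\Sigma_{ss}+\xi\Sigma_s=b^{-3}\big((2p^2+k^2)q-8p\big)\le0 .$$
Since $\Sigma_s<0$ near $o$, we have $\Sigma_s<0$ everywhere. This gives $\Xi q\ge4$.

As $\sigma\le u$, the positive function $1/c-1/b$ is nondecreasing. So $L(\kappa)<\infty$ and
$$0\le\frac1c-\frac1{L(\kappa)}\le\frac1b .$$
Thus $1/L$ is a uniform limit of continuous functions of $\kappa$, and $L$ is continuous. The inequality $2\zeta\le u$ shows that $c^2/(1-u)$ is nonincreasing, so $L(\kappa)^2\le1/\kappa$. As $\kappa\to0$, we have $c\to b$ at each fixed value of $b$, so $L(\kappa)\to\infty$. Hence $L$ is onto.

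Finally, $\psi_s=2p^2+4-2u^2-\xi\psi$. So $\psi$ is bounded, $p\to0$, and $\psi\to4/\lambda$. ∎

## 6. Exponential closeness and uniqueness of the soliton

On an ancient admissible flow $b_s>0$, so we may use $r=b^2/8$ as radial coordinate. A dot denotes the time derivative at fixed $r$. Put
$$a=r_s=\psi/4,\qquad y=\log c,\qquad \beta=y_s=k/b,\qquad w=\frac{u^2}2=\frac{e^{2y}}{16r}.$$
Then $\mathcal Df=\dot f-a^2f_{rr}-(1-w)f_r$ and $2p/b=a/r$. So (2.4)–(2.6) give
$$\dot y=a^2y_{rr}+\Big(1-w+\frac{a^2}r\Big)y_r-\frac w{2r}, \tag{6.1}$$
$$\dot a=a^2a_{rr}+\Big(1-w-\frac{a^2}r\Big)a_r+a\Big(\frac{a^2}{2r^2}-\frac wr-\beta^2\Big)+2w\beta, \tag{6.2}$$
$$\dot\beta=a^2\beta_{rr}+\Big(1-w+\frac{a^2}r\Big)\beta_r-\Big(\frac{a^2}{2r^2}+\frac wr+\beta^2\Big)\beta+\frac{aw}{r^2}. \tag{6.3}$$

**Lemma 6.1.** *Let $g(t)$ be an ancient or eternal flow satisfying the hypotheses of Theorem C on its whole time interval, with $\ell=4/\lambda$. Let $\bar g=g_\kappa$ with $L(\kappa)=L$, and mark its quantities with bars. Then for every $\theta\in(0,\lambda^2)$, the differences $a-\bar a$, $\ y-\bar y$, $\ \beta-\bar\beta$, all their $r$-derivatives, and $\dot a,\dot y,\dot\beta$ are $O(e^{-\theta r})$ as $r\to\infty$, uniformly in $t$.*

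*Proof.* The soliton flows by radial diffeomorphisms, so $(\bar y,\bar a,\bar\beta)$ is a stationary solution of (6.1)–(6.3). Equation (6.1) is then a linear first-order equation
$$\bar a^2(\bar y_r)_r+(1+o(1))\bar y_r=O(r^{-2}).$$
It gives $\bar y_r,\bar y_{rr}=O(r^{-2})$, and hence $\bar\beta=O(r^{-2})$. In the same way, (6.2) and (6.3) give $\bar a_r,\bar a_{rr},\bar\beta_r,\bar\beta_{rr}=O(r^{-2})$. For $g(t)$, Proposition 3.1(a) gives $0\le\beta\le C/r$.

Put $f_1=a-\bar a$, $\ f_2=y-\bar y$ and $f_3=r^{1/2}(\beta-\bar\beta)$. These tend to $0$ as $r\to\infty$, uniformly in $t$. Subtract the stationary equations from (6.1)–(6.3), arranging that differences of coefficients multiply derivatives of barred quantities. This gives
$$\dot f_i=a^2(f_i)_{rr}+B_i(f_i)_r-d_if_i+E_i,\qquad B_i=1+O(r^{-1}),\qquad |E_i|\le C_0r^{-3/2}\max_j|f_j|,$$
where $d_1=d_2=0$ and $d_3=1/(2r)$.

For $K,\varepsilon>0$ let $\Pi=Ke^{-\theta r}+\varepsilon(1+r^{-1/4})$. Since $a^2\theta\to\theta/\lambda^2<1$, there is $r_0$, independent of $K$, $\varepsilon$ and $t$, such that
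$$a^2\Pi_{rr}+B_i\Pi_r+C_0r^{-3/2}\Pi\le-\tfrac18r^{-5/4}\Pi\qquad(r\ge r_0). \tag{6.4}$$
Choose $K$ so that $|f_i|\le Ke^{-\theta r_0}$ at $r=r_0$ for all $t$. For fixed $\varepsilon$ there is $r_1$ with $|f_i|<\Pi$ on $\{r\ge r_1\}$.

The function $M(t)=\sup_{r\ge r_0}\max_i|f_i|/\Pi$ is bounded. When $M>1$, the supremum is attained in $(r_0,r_1)$, and (6.4) gives $\dot M\le-\frac18r_1^{-5/4}M$ for almost every such $t$. If $M>1$ at some time, then $M$ would be unbounded as $t\to-\infty$. So $M\le1$. Letting $\varepsilon\to0$ gives $|f_i|\le Ke^{-\theta r}$.

By Shi's estimates and (2.1), each $r$-derivative of $f_i$ grows at most polynomially, uniformly in $t$. Since $\theta<\lambda^2$ was arbitrary, interpolation on unit intervals gives the claim for the $r$-derivatives. The equations give it for the time derivatives. ∎

**Proposition 6.2.** *The function $\kappa\mapsto L(\kappa)$ is injective.*

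*Proof.* We show that distinct solitons cannot be as close as Lemma 6.1 would require. Let $\delta=-\partial_\kappa$ at fixed $s$, and let $J=\delta x$. Then
$$J_{ss}+\xi J_s+(\delta\xi)x_s+\nabla^2U\,J=0,\qquad \xi\,\delta\xi=x_s\cdot J_s+\nabla U\cdot J,\qquad(\delta\xi)_s=-2x_s\cdot J_s .$$
It follows that $I=\delta\xi+x_s\cdot J$ satisfies $I_s=-\xi I$. At $o$ we have $J=O(s^2)$ and $\delta\xi=O(s)$, so $I\to0$. Hence $I\equiv0$.

Write $x_s=v\,\mathbf t$ with $v=|x_s|$, and put
$$\mathbf t=\frac{(\sqrt2,\sigma)}{\sqrt{2+\sigma^2}},\qquad \mathbf n=\frac{(-\sigma,\sqrt2)}{\sqrt{2+\sigma^2}},\qquad \Omega=\mathbf t_s\cdot\mathbf n=\frac{\sqrt2\,\sigma_s}{2+\sigma^2},\qquad J=\mu\mathbf t+\nu\mathbf n .$$
Equation (5.1) says $v_s+\xi v=-\nabla U\cdot\mathbf t$ and $v\Omega=-\nabla U\cdot\mathbf n$. Differentiating the second equation gives
$$\Omega_s+\xi\Omega+2\Omega v_s/v=-\nabla^2U(\mathbf t,\mathbf n).$$
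Differentiating $\delta\xi=-v\mu$ gives $\mu_s=\mu v_s/v+2\Omega\nu$. With these two identities, $\mu$ drops out of the $\mathbf n$-component of the equation for $J$, which becomes
$$\nu_{ss}+\xi\nu_s+\big(3\Omega^2+\nabla^2U(\mathbf n,\mathbf n)\big)\nu=0. \tag{6.5}$$

We estimate the coefficients using (5.3). First,
$$\nabla^2U(\mathbf n,\mathbf n)=\frac{8\big(\sigma^2-u^2(1+\sigma)^2\big)}{b^2(2+\sigma^2)}\le0 .$$
Next, $0\le-q\zeta'=4\zeta-2u^2\le4\zeta(1-2\zeta)$ and $\sigma'=(1+\sigma)^2\zeta'$. So $q|\sigma'|\le4\sigma(1-\sigma)\le1$, and
$$3q^2b^2\Omega^2\le\tfrac32 .$$
Finally, let $Y=\frac3{16}\xi^2-\frac14v^2$. We have $b^2v^2=2p^2+k^2\le2q^2$. The bounds $\Xi q\ge4$ and $\Xi^2\ge6+b^2v^2$ give, respectively,
$$q^2b^2Y\ge3-\frac{q^4}2,\qquad q^2b^2Y\ge\frac{q^2(9-q^2)}8 .$$
The first right side exceeds $\frac32$ for $q^2\le\frac53$, and the second does for $\frac53\le q^2\le4$. Therefore $Y\ge3\Omega^2+\nabla^2U(\mathbf n,\mathbf n)$.

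Let $\gamma=-\partial_\kappa y$ at fixed $r$. Then $\gamma=\nu\sqrt{1+\sigma^2/2}$, and $\gamma=b^2+O(b^4)$ near $o$. So $\nu$ and $\varphi=\nu_s/\nu+\xi/4$ are positive for small $s$. While $\nu>0$, equation (6.5) gives
$$\varphi_s=-\varphi^2-\tfrac12\xi\varphi+Y-3\Omega^2-\nabla^2U(\mathbf n,\mathbf n)\ge-\varphi^2-\tfrac12\xi\varphi .$$
Hence $\varphi$ stays positive. So $\nu\exp(\frac14\int_1^s\xi)$ is increasing, and $\nu$ never vanishes.

By Lemma 5.1, $\int_1^s\xi=(\lambda^2+o(1))r$. Thus $\gamma>0$ and $e^{\lambda^2r/2}\gamma\to\infty$ for each $\kappa>0$. For $0<\kappa_1<\kappa_2$, Fatou's lemma gives
$$e^{\lambda^2r/2}\big(y_{\kappa_1}(r)-y_{\kappa_2}(r)\big)=\int_{\kappa_1}^{\kappa_2}e^{\lambda^2r/2}\gamma\,d\kappa\longrightarrow\infty .$$
If $L(\kappa_1)=L(\kappa_2)$, this contradicts Lemma 6.1, applied to the flow of $g_{\kappa_1}$ and to $\bar g=g_{\kappa_2}$. ∎

Lemma 5.1 and Proposition 6.2 show that $g_{L,\ell}$ is well defined.

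## 7. Proof of Theorem C for $\ell<\infty$

By Proposition 4.1, the flow extends to all $t\in\mathbb R$, and the hypotheses hold uniformly on $\mathbb R$. Let $\bar g=g_{L,\ell}$ and $\theta=\frac34\lambda^2$. We construct a monotone energy relative to $\bar g$.

**Step 1: a potential.** For each $t$, let $\phi$ be the smooth radial solution of $4\Delta\phi=(R+\lambda^2)\phi$ with $\phi(o)=1$. It is smooth in $t$. Since $R\ge0$, it is positive and increasing in $s$. Put $X=2\phi_s/\phi$ and $\xi=X+H$. Then $2X_s+2HX+X^2=R+\lambda^2$, so $0\le X\le C$. By (2.2),
$$2\xi_s+\xi^2+|x_s|^2=\lambda^2+2U. \tag{7.1}$$
For $\bar g$, this construction gives the function $\bar\xi$ of (5.1).

Since $\xi$ is nonnegative and bounded for $r\ge1$, (7.1) shows that $\xi\to\lambda$ as $r\to\infty$, uniformly in $t$. By Lemma 6.1,
$$2a(\xi-\bar\xi)_r+(\xi+\bar\xi)(\xi-\bar\xi)=O(e^{-\theta r}),\qquad 2a\dot\xi_r+2\xi\dot\xi=O(e^{-\theta r}).$$
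As $\xi/a\to\lambda^2>\theta$, we get $\xi-\bar\xi=O(e^{-\theta r})$ uniformly in $t$, and $\dot\xi=O(e^{-\theta r})$ locally uniformly in $t$.

Let $\bar m=\bar\phi^2\bar b^2\bar c$, so that $\bar m=e^{(\lambda^2+o(1))r}$. Define $m$ by
$$\log\frac m{\bar m}=-\int_r^\infty\Big(\frac\xi a-\frac{\bar\xi}{\bar a}\Big)dr .$$
Then $m_s=\xi m$, so $m$ is a time-dependent multiple of $\phi^2b^2c$. Moreover $m/\bar m-1=O(e^{-\theta r})$ uniformly in $t$, and $\dot m/m=O(e^{-\theta r})$ locally uniformly in $t$.

**Step 2: a variational identity.** Put
$$Z_0=\xi_s+|x_s|^2,\qquad Z=x_{ss}+\xi x_s+\nabla U .$$
By (7.1), $2Z_0=\lambda^2+2U+|x_s|^2-\xi^2$. So $Z_0=0$ and $Z=0$ together are equivalent to (5.1). Differentiating this formula for $Z_0$ gives
$$(mZ_0)_s=m\,Z\cdot x_s. \tag{7.2}$$

Let $n=1/a$, so that $ds=n\,dr$, and define
$$\mathscr L=\frac1n\Big(\frac{m_r^2}m-m|x_r|^2\Big)+nm(2U+\lambda^2).$$
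Its Euler–Lagrange expressions with respect to $m$, $n$ and $x$ are $0$, $\ 2mZ_0$ and $2nmZ$, where the first two use (7.1). Also $\partial\mathscr L/\partial m_r=2\xi$ and $\partial\mathscr L/\partial x_r=-2mx_s$.

Let $V=-r_t/a-X$, where $r_t$ is the derivative at a fixed point of $\mathbb R^4$. In the coordinate $r$, the flow (2.2) reads
$$\dot x=Z+Vx_s,\qquad \dot n/n=Z_0+V_s .$$
Together with (7.2), this gives
$$\dot{\mathscr L}=2nm\big(Z_0^2+|Z|^2\big)+\partial_r\big(2mVZ_0+2\xi\dot m-2mx_s\cdot\dot x\big). \tag{7.3}$$
At $o$, we have $m,\dot m=O(s^3)$ and $\xi,x_s=O(1/s)$, while $V,Z_0,\dot x$ are bounded. So the last bracket vanishes at $r=0$, and $\mathscr L$ is integrable there.

**Step 3: the energy.** For large $\rho$ let
$$\mathcal E_\rho(t)=\int_0^\rho(\mathscr L-\bar{\mathscr L})\,dr-\Big[2\bar\xi(m-\bar m)-2\bar m\,\bar x_s\cdot(x-\bar x)\Big]_{r=\rho},$$
where $\bar x_s=\bar a\bar x_r$.

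The soliton satisfies all three Euler–Lagrange equations. So the $r$-derivative of the bracket is exactly the linear term in the Taylor expansion of $\mathscr L$ about the soliton. Thus $\partial_\rho\mathcal E_\rho$ is the quadratic remainder. Since $\mathscr L$ is homogeneous of degree one in $(m,m_r)$, Lemma 6.1 and Step 1 give
$$\partial_\rho\mathcal E_\rho=O(\bar me^{-2\theta\rho})=O(e^{-\lambda^2\rho/4}).$$
Hence $\mathcal E(t)=\lim_{\rho\to\infty}\mathcal E_\rho(t)$ exists, uniformly in $t$.

By (7.3),
$$\dot{\mathcal E}_\rho=2\int_{r\le\rho}m\big(Z_0^2+|Z|^2\big)ds+\Big[2mVZ_0+2(\xi-\bar\xi)\dot m-2(mx_s-\bar m\bar x_s)\cdot\dot x\Big]_{r=\rho}.$$
Both $Z_0$ and $Z$ vanish for $\bar g$, so both are $O(e^{-\theta r})$. The first component of $\dot x$ is zero, and that of $x_s$ is $a/(\sqrt2\,r)$. Hence $V=O(re^{-\theta r})$. The bracket is therefore $O(\rho\,\bar me^{-2\theta\rho})$, locally uniformly in $t$. Letting $\rho\to\infty$ gives
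$$\mathcal E(t_2)-\mathcal E(t_1)=2\int_{t_1}^{t_2}\!\!\int_0^\infty m\big(Z_0^2+|Z|^2\big)\,ds\,dt. \tag{7.4}$$

**Step 4: conclusion.** Suppose first that $\mathcal E$ is constant. By (7.4), each $g(t)$ solves (5.1), so it is some $g_\kappa$. Since $c\le b$ and $c\to L<\infty$, we have $\kappa>0$ and $L(\kappa)=L$. Proposition 6.2 gives $g(t)\cong\bar g$, and then $\mathcal E=0$.

In general, take $t_i\to+\infty$. A subsequence of $g(t_i+t)$ converges to an eternal flow satisfying the same hypotheses. The functions $\phi$ converge, and so do the functions $m$, by the uniform estimates of Step 1. Hence each $\mathcal E_\rho$ converges. Since $\mathcal E_\rho\to\mathcal E$ uniformly, the energy of the limit flow is $\lim_i\mathcal E(t_i+t)$.

Because $\mathcal E$ is monotone, this limit does not depend on $t$. By the constant case it is $0$. The same argument applies to $t_i\to-\infty$. So $\mathcal E$ is monotone with limit $0$ at both ends. It is therefore constant, and $g(t)\cong g_{L,\ell}$ for all $t$. ∎

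This completes the proofs of Theorem C and of part 2 of Theorem A.

## 8. Proof of Theorem B and of part 3 of Theorem A

By (2.2), the distance function satisfies
$$\Box s=-\int_0^s\mathrm{Ric}(\partial_s,\partial_s)\,ds-H,\qquad (\Box s)_s=|x_s|^2\ge0. \tag{8.1}$$

**Claim.** *Let $\mu,s_1>0$. If $\Box s\ge-\mu$ at $s=s_1$ for all large $t$, then $\liminf_{s\to\infty}b^2/s\ge1/\mu$ for $g_0$.*

*Proof.* By (8.1), $\Box s\ge-\tilde\mu(t)$ on $\{s\ge s_1\}$, for a continuous function $\tilde\mu\ge\mu$ that equals $\mu$ for large $t$. Hence
$$\Upsilon=\exp\Big(\int_0^t(\mu\tilde\mu+\mu^2)\,dt\Big)\cosh\big(\mu(s-s_1)_+\big)$$
satisfies $\Box\Upsilon\ge0$. At $s=s_1$ this holds in the barrier sense, as one sees by dropping the positive part.

Let $W=1+b^2+4t$. By (2.4), $\Box W\le-4p^2\le-W_s^2/W$. So $\Box\log W\le0$. By Lemma 2.1, $\log W$ is uniformly Lipschitz in $s$, and it is nondecreasing in $s$.

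Let $b_0(s)$ be the coefficient $b$ of $g_0$. For every $S>0$, at $t=0$,
$$\log W\le\log\big(1+b_0(S)^2\big)+Ce^{-\mu S}\Upsilon,$$
with $C$ independent of $S$. The left side grows at most linearly in $s$ and the right side grows exponentially. So the maximum principle preserves this inequality for all $t$. Evaluating at $o$ and $t=S/(4\mu)$ gives
$$\log(1+S/\mu)\le\log\big(1+b_0(S)^2\big)+C'e^{-\mu S/2}.$$
Letting $S\to\infty$ proves the claim. ∎

If the curvature is uniformly bounded, then (8.1) and Laplacian comparison verify the hypothesis of the claim for $s_1=1$ and some $\mu$.

If the flow converges to a Ricci-flat metric, then $\mathrm{Ric}\to0$ on $\{s\le s_1\}$ for every $s_1$. Laplacian comparison then gives $\Box s\ge-3/s_1-o(1)$ at $s=s_1$. So the hypothesis holds for every $\mu>0$. This proves Theorem B.

Finally, if $\ell=0$, then $b^2/s\to0$ for $g_0$. Bounded curvature on $[0,T)$ would force $T=\infty$ and contradict Theorem B. This proves part 3 of Theorem A. ∎
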